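\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bG}{\mathbf G}
\newcommand{\bA}{\mathbb A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{The Kunze--Stein Phenomenon for Adele Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the exponents $p$ for which $L^p*L^2\subset L^2$ on the adele group of a split semisimple group over a global field.
For a simply connected almost simple group, the inclusion holds exactly when $1\le p<2-1/h^\vee$, where $h^\vee$ is the dual Coxeter number.
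Thus the Kunze--Stein inequality can hold for some $p>1$ without holding for all $p<2$.
We show that every subinterval of $[1,2]$ containing $1$ is its range of validity on some locally compact group.
The main local result is a sharp inequality: over a non-archimedean field with sufficiently large residue field, the best constant is the $L^{p'}$ norm of the Harish-Chandra function.
We also find all nonnegative extremizers.
\end{abstract}

\maketitle

\section{Introduction}

On every locally compact group, convolution by an $L^1$ function is bounded on $L^2$.
On a noncompact amenable group, the exponent $1$ cannot be increased.
In 1960, Kunze and Stein \cite{KS60} discovered that
\begin{equation}\label{eq:KS}
 \|f*u\|_2\le C_p\|f\|_p\|u\|_2
\end{equation}
holds on $SL_2(\mathbb R)$ for every $1\le p<2$.
In 1970, Herz \cite{Her70} reduced such estimates to the representation on the flag variety.
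In 1978, Cowling \cite{Cow78} proved \eqref{eq:KS} for all connected semisimple Lie groups with finite center.
Nebbia \cite{Neb88} treated groups acting on trees, and Veca \cite{Vec02} treated simply connected simple groups over non-archimedean local fields.
Endpoint versions in real rank one can be found in \cite{Cow97,Ion00}.

Lipsman \cite{Lip69} studied the set of valid convolution exponents as an invariant of the group.
For \eqref{eq:KS}, the valid exponents in $[1,2]$ form an interval.
It is $\{1\}$ for noncompact amenable groups, $[1,2)$ for noncompact semisimple groups, and $[1,2]$ for compact groups.
To our knowledge, it has not been decided whether any other interval occurs.
Adele groups are the natural test case.
Gorodnik and Nevo \cite{GN12} used the $L^{4+\varepsilon}$ integrability of the adelic Harish-Chandra function to obtain a radial version of \eqref{eq:KS}, which they applied to counting lattice points.
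For arbitrary functions, the adelic constant is the product of the best local constants.
The local theorems above show that each factor is finite, but convergence of the product requires much more precise information.

In this paper, we compute all but finitely many of the factors.
Let $\bG$ be a split semisimple group of any rank and let $1<p<2$.
We prove that the best constant in \eqref{eq:KS} on $\bG(F)$ is $\|\Xi\|_{p'}$ whenever the non-archimedean local field $F$ has a sufficiently large residue field (Theorem~\ref{thm:sharp}).
Here $\Xi$ is the Harish-Chandra function.
This gives the exact range of \eqref{eq:KS} on $\bG(\bA)$ for every global field (Theorem~\ref{thm:adele}).
For simply connected almost simple $\bG$, the range is
\[
 1\le p<2-\frac1{h^\vee}.
\]
We also show that every subinterval of $[1,2]$ containing $1$ occurs for some totally disconnected group (Theorem~\ref{thm:intervals}).

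The proof rests on a level set estimate for matrix coefficients, obtained by integrating over pairs of opposite flags.
Its constant tends to one as the residue field grows.
This forces near-extremizers to be almost invariant under a large compact open subgroup.
Averaging over that subgroup and expanding to second order then gives the exact constant.
Three ingredients have classical origins.
The use of normalized intertwining operators with analytic interpolation goes back to \cite{KS60,Cow78}.
The extraction of a subgroup from a near-extremizer follows an idea of Fournier \cite{Fou77}.
The combination of qualitative concentration with a local expansion is the scheme of Bianchi and Egnell \cite{BE91}.

The sections are arranged as follows.
In Section 2, we collect facts about restricted products, Chevalley groups and intertwining operators.
In Section 3, we prove the level set estimate.
In Section 4, we find the best local constant and its extremizers.
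In Section 5, we treat adele groups and other restricted products.

\section{Preliminaries}

\subsection{Kunze--Stein constants}
Let $H$ be a unimodular locally compact group with a fixed Haar measure $|\cdot|$ and regular representation $\lambda$.
We denote by $C_p(H)\in(0,\infty]$ the best constant in \eqref{eq:KS} for $f,u\in C_c(H)$, and we put
\[
 \cI(H)=\{p\in[1,2]:C_p(H)<\infty\}.
\]
By the Riesz--Thorin theorem, $\cI(H)$ is an interval containing $1$.
Throughout the paper, $q=p'$ is the conjugate exponent.

\begin{lemma}\label{lem:product}
We have $C_p(H_1\times H_2)=C_p(H_1)C_p(H_2)$.
Suppose that $H$ is the restricted product of countably many groups $H_v$ with respect to compact open subgroups $K_v$ of measure one.
Then $C_p(H_v)\ge1$ and $C_p(H)=\prod_vC_p(H_v)$.
\end{lemma}
\begin{proof}
For $f,u\in C_c(H_1\times H_2)$, put $f_1(x)=\|f(x,\cdot)\|_p$ and $u_1(x)=\|u(x,\cdot)\|_2$.
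Minkowski's inequality gives $\|(f*u)(x,\cdot)\|_2\le C_p(H_2)(f_1*u_1)(x)$.
This proves the upper bound for $H_1\times H_2$, and product functions give the lower bound.
Testing on $1_{K_v}$ shows that $C_p(H_v)\ge1$.
A compact group of measure one has constant one.
Finally, every compact subset of $H$ lies in an open subgroup $\prod_{v\in S}H_v\times\prod_{v\notin S}K_v$ with $S$ finite.
\end{proof}

\subsection{Chevalley groups over local fields}
Fix a split connected semisimple group scheme $\bG$ over $\mathbb Z$ of rank $r\ge1$.
Let $W$ be its Weyl group, $n$ the number of positive roots, and $2\rho$ their sum.
Let $X_*$ be the cocharacter lattice of a split maximal torus, and put
\begin{equation}\label{eq:m}
 m=\min\{\langle2\rho,\mu\rangle:\ 0\ne\mu\in X_*\text{ dominant}\}.
\end{equation}

Let $F$ be a non-archimedean local field with ring of integers $\cO$, uniformizer $\varpi$, and residue field of cardinality $\ell$.
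Put $G=\bG(F)$ and $K=\bG(\cO)$.
Let $B=TN$ and $\bar B=T\bar N$ be the standard opposite Borel subgroups.
The Haar measures of $G$, $T$ and $\bar N$ give measure one to their intersections with $K$.
All implicit constants may depend on $\bG$ and on the exponents, but never on $F$.

The group $G_{\rm ad}$ of $F$-points of the adjoint group acts on $G$ by measure-preserving automorphisms.
The subgroups $hKh^{-1}$ with $h\in G_{\rm ad}$ are called hyperspecial.

\begin{lemma}\label{lem:large}
Suppose that $\ell\ge2|W|$.
Then every compact open subgroup $U\subset G$ with $|U|>1/2$ is hyperspecial.
\end{lemma}
\begin{proof}
We use the standard facts on the building and the Iwahori decomposition from \cite{IM65,Tit79}.
After conjugation, $U$ fixes a point $x$ of the closed fundamental alcove.
The Iwahori subgroup $I$ has measure at most $\ell^{-n}$.
The stabilizer $G_x$ is the union of the cells $IwI$ with $w\in X_*\rtimes W$ fixing $x$.
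There are at most $|W|$ such cells.
We have $|IwI|=\ell^{l(w)}|I|$, where $l(w)$ counts the walls separating the fundamental alcove from its image under $w$.
All these walls pass through $x$.
If $x$ is not special, there are at most $n-1$ of them, and $|G_x|\le|W|/\ell\le1/2$.
Hence $x$ is special, that is, a coweight.
Then $G_x$ is hyperspecial, and $[G_x:U]=1/|U|<2$.
\end{proof}

\subsection{The boundary representation}
Let $X=G/B$ be the space of Borel subgroups, with its $K$-invariant probability measure $dx$.
Write $J(g,x)$ for the Jacobian of $g$ at $x$.
The formula
\[
 \pi(g)\xi(x)=J(g^{-1},x)^{1/2}\xi(g^{-1}x)
\]
defines compatible unitary representations of $G$ and $G_{\rm ad}$ on $L^2(X)$.
Let $\cP$ be the set of nonnegative unit vectors of $L^2(X)$, and put
\[
 \phi_{\xi,\eta}(g)=\langle\pi(g)\xi,\eta\rangle,\qquad \Xi=\phi_{\one,\one}.
\]
For $U=hKh^{-1}$, put $\Xi_U(g)=\Xi(h^{-1}gh)$.
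This function depends only on $U$, because $\pi(h)\one$ is the only $U$-fixed element of $\cP$.

Herz's principle \cite{Her70,Cow97} and the amenability of $B$ give $\|\lambda(f)\|=\|\pi(f)\|$ for $0\le f\in L^1(G)$.
Since $\|\lambda(f)\|\le\|\lambda(|f|)\|$ in general, duality yields
\begin{equation}\label{eq:dual}
 C_p(G)=\sup_{\xi,\eta\in\cP}\|\phi_{\xi,\eta}\|_q.
\end{equation}

\begin{lemma}\label{lem:Xi}
Suppose that $2<q<\infty$.
Then $\|\Xi\|_q^q=1+\varepsilon_q$, where
\[
 \varepsilon_q=\int_{G\setminus K}\Xi^q\,dg\asymp\ell^{-m(q/2-1)}.
\]
\end{lemma}
\begin{proof}
The group $G$ is the disjoint union of the sets $G_\mu=K\mu(\varpi)K$ with $\mu$ dominant.
Let $V_\mu$ be the irreducible representation of the dual group with highest weight $\mu$.
We recall from \cite{Mac71,Gro98} that
\[
 1\le\ell^{-\langle2\rho,\mu\rangle}|G_\mu|\le|W|,\qquad
 1\le\ell^{-\langle\rho,\mu\rangle}\int_{G_\mu}\Xi\,dg\le\dim V_\mu.
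\]
In the second estimate, the integral is the value at the identity of the Satake transform of $1_{G_\mu}$.
This transform has nonnegative coefficients, and its leading coefficient is $\ell^{\langle\rho,\mu\rangle}$.
By the Lusztig--Kato formula, $\ell^{\langle\rho,\mu\rangle}$ times the character of $V_\mu$ equals this transform plus a nonnegative combination of the lower ones.

Since $\Xi$ is constant on $G_\mu$, we obtain
\[
 |W|^{1-q}\le\ell^{\langle2\rho,\mu\rangle(q/2-1)}\int_{G_\mu}\Xi^q\,dg\le(\dim V_\mu)^q.
\]
Now sum over $\mu\ne0$, using that $\ell\ge2$ and that $\dim V_\mu$ is a polynomial in $\mu$.
\end{proof}

\subsection{Opposite flags and the intertwining operator}
The pairs of opposite Borel subgroups form an open conull subset $\Omega\cong G/T$ of $X\times X$, with base point $(B,\bar B)$.
We normalize its invariant measure $\Lambda$ by
\begin{equation}\label{eq:Weil}
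 \int_Gf\,dg=\int_{G/T}\int_Tf(ut)\,dt\,d\Lambda(uT).
\end{equation}
Write $dx\,dy=\Delta(x,y)\,d\Lambda$, and let $\gamma\le1$ be the measure of $(\bar N\cap K)B$ in $X$.
In the coordinate $x=\bar nB$, we have $dx=\gamma J(\bar n,B)\,d\bar n$.
The $K$-orbit of $(B,\bar B)$ has $\Lambda$-measure one and product measure $\gamma$, so $\Delta(B,\bar B)=\gamma$.
The invariance of $\Lambda$ gives $\Delta(gx,gy)=J(g,x)J(g,y)\Delta(x,y)$.
In particular, $\Delta(\bar nB,\bar B)=\gamma J(\bar n,B)$.

For $\Re z>0$, a locally constant function $\xi$, and $y=k\bar B$ with $k\in K$, put
\begin{equation}\label{eq:Az}
 A_z\xi(y)=\int_{\bar N}J(\bar n,B)^{(1+z)/2}\xi(k\bar nB)\,d\bar n
 =\gamma^{-(1+z)/2}\int_X\Delta(x,y)^{(z-1)/2}\xi(x)\,dx.
\end{equation}
This is the long intertwining operator of the unramified principal series with parameter $z\rho$.
We shall use two standard facts; see \cite{Cas80} and \cite[Theorem 2.1]{Art89}.
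First, the integral converges absolutely, and the Gindikin--Karpelevich formula gives $A_z\one=c(z)\one$, where
\begin{equation}\label{eq:c}
 c(z)=\prod_{\alpha>0}\frac{1-\ell^{-1-z\langle\rho,\alpha^\vee\rangle}}{1-\ell^{-z\langle\rho,\alpha^\vee\rangle}}.
\end{equation}
In particular, $c(1)=\gamma^{-1}$.
Second, $c(z)^{-1}A_z\xi$ extends holomorphically to a neighborhood of $\Re z\ge0$, and $c(z)^{-1}A_z$ is unitary on $L^2(X)$ when $\Re z=0$.
These operators commute with $K$ and are periodic in $\Im z$.

\section{Level sets of matrix coefficients}

In this section, we shall estimate $\phi_{\xi,\eta}$ with explicit dependence on $\ell$.
For $\xi\in\cP$, put
\[
 D_\xi(x,y)=\xi(x)^2\xi(y)^2\Delta(x,y).
\]
This is the density of the probability measure $\xi^2dx\otimes\xi^2dy$ with respect to $\Lambda$.
For $0<\theta<1$, put
\[
 M_\theta=(1-\ell^{-\theta})^{-3n}.
\]
For fixed $\theta$, this quantity is bounded uniformly in $\ell$ and tends to one as $\ell\to\infty$.

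\begin{lemma}\label{lem:HLS}
Suppose that $\xi\in\cP$ is locally constant and $0<\theta<1$.
Then
\[
 \int_\Omega D_\xi^{(1+\theta)/2}\,d\Lambda\le M_\theta.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:c}, we have $c(a)\le(1-\ell^{-a})^{-n}$ for $a>0$.
On $\Re z=1$, every factor of $c(z)$ has modulus at least $(1-\ell^{-2})/(1+\ell^{-1})=1-\ell^{-1}$.
On the same line, the kernel in \eqref{eq:Az} has modulus $c(1)$.
Hence
\[
 \|c(z)^{-1}A_z\|_{L^1\to L^\infty}\le(1-\ell^{-1})^{-2n},\qquad\Re z=1.
\]
We interpolate this bound with unitarity on $\Re z=0$ by Stein's theorem \cite{Ste56}.
It suffices to do so on the finite quotient of $X$ by an open normal subgroup of $K$ fixing $\xi$.
The norm of $A_\theta$ from $L^{2/(1+\theta)}$ to its dual is therefore at most $c(\theta)(1-\ell^{-1})^{-2n\theta}\le M_\theta$.
The function $\xi^{1+\theta}$ is a unit vector of $L^{2/(1+\theta)}$, so \eqref{eq:Az} gives
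\[
 \int_\Omega D_\xi^{(1+\theta)/2}\,d\Lambda
 =\gamma^{(1+\theta)/2}\langle A_\theta\xi^{1+\theta},\xi^{1+\theta}\rangle\le M_\theta.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:level}
There is a constant $c_0\ge2$, depending only on $\bG$, such that for all $\xi,\eta\in\cP$ and $0<s,\theta<1$,
\begin{equation}\label{eq:level}
 \int_G\bigl(\phi_{\xi,\eta}^2-c_0s^{1/4}\bigr)_+\,dg
 \le\Bigl(1+\frac{2\log(1/s)}{\log\ell}\Bigr)^{r}s^{-2\theta}M_\theta^2.
\end{equation}
\end{proposition}
\begin{proof}
By density and Fatou's lemma, we may assume that $\xi$ and $\eta$ are strictly positive and locally constant.
Put
\[
 \nu=\xi^2dx,\qquad\nu'=\eta^2dx,\qquad\sigma_g=(\pi(g)\xi)\,\eta\,dx.
\]
The measure $\sigma_g$ has mass $\phi_{\xi,\eta}(g)\le1$.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \sigma_g(S)^2\le(g\nu)(S)\,\nu'(S)
\end{equation}
for Borel sets $S\subset X$.
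The same inequality holds for the tensor squares of the three measures.
We shall discard two small parts of $\sigma_g\otimes\sigma_g$ and integrate the remaining mass over $G$.

Let $P_1,\dots,P_r$ be the maximal proper parabolic subgroups containing $B$.
Denote by $y_i,\nu_i,\nu_i'$ the images of $y,\nu,\nu'$ in $G/P_i$.
Using continuous versions of the densities, put
\[
 R_i(g,y)=\frac{d(g\nu_i)}{d\nu_i'}(y_i),\qquad
 Y_g=\{y\in X:s\le R_i(g,y)\le s^{-1}\text{ for all }i\}.
\]
We have $(g\nu)\{R_i<s\}\le s$ and $\nu'\{R_i>s^{-1}\}\le s$.
Thus \eqref{eq:CS} gives $\sigma_g(X\setminus Y_g)\le2rs^{1/2}$.

Next put $\Omega_\xi=\{D_\xi\ge s^2\}$.
Lemma~\ref{lem:HLS}, applied at $1/2$ and at $\theta$, gives
\begin{equation}\label{eq:trunc}
 \int_{\Omega\setminus\Omega_\xi}D_\xi\,d\Lambda\le s^{1/2}M_{1/2},\qquad
 \int_{\Omega_\xi}D_\xi^{1/2}\,d\Lambda\le s^{-\theta}M_\theta.
\end{equation}
The same estimates hold for $\eta$.
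Define
\[
 \Psi(g)=(\sigma_g\otimes\sigma_g)\bigl((Y_g\times X)\cap g\Omega_\xi\cap\Omega_\eta\bigr).
\]
By \eqref{eq:CS} and the first estimate in \eqref{eq:trunc},
\[
 \phi_{\xi,\eta}(g)^2\le\Psi(g)+2rs^{1/2}+2M_{1/2}^{1/2}s^{1/4}\le\Psi(g)+c_0s^{1/4}.
\]
It remains to bound the integral of $\Psi$.

Since $\Lambda$ is invariant, the density of $\sigma_g\otimes\sigma_g$ at $\omega\in\Omega$ is $D_\xi(g^{-1}\omega)^{1/2}D_\eta(\omega)^{1/2}$.
For fixed $\omega=vT$, we substitute $g^{-1}v=ut$ and use \eqref{eq:Weil}.
This gives
\begin{equation}\label{eq:unfold}
 \int_G\Psi\,dg=\int_{\Omega_\eta}\int_{\Omega_\xi}D_\xi(uT)^{1/2}D_\eta(vT)^{1/2}\,|T_{u,v}|\,d\Lambda(uT)\,d\Lambda(vT),
\end{equation}
where $T_{u,v}=\{t\in T:vB\in Y_{vt^{-1}u^{-1}}\}$.

Let $2\rho_i$ be the sum of the roots in the unipotent radical of $P_i$.
An element $t\in\mu(\varpi)(T\cap K)$ fixes the base point $o_i$ of $G/P_i$, and its Jacobian there is $\ell^{\langle2\rho_i,\mu\rangle}$.
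Consequently,
\[
 R_i(vt^{-1}u^{-1},vB)=\frac{d(t^{-1}u^{-1}\nu_i)}{d(v^{-1}\nu_i')}(o_i)
 =\ell^{\langle2\rho_i,\mu\rangle}R_i(vu^{-1},vB).
\]
For $t\in T_{u,v}$, each integer $\langle2\rho_i,\mu\rangle$ therefore lies in a fixed interval of length $2\log(1/s)/\log\ell$.
These $r$ integers determine $\mu$, because the $2\rho_i$ are positive multiples of the fundamental weights.
Hence
\[
 |T_{u,v}|\le\Bigl(1+\frac{2\log(1/s)}{\log\ell}\Bigr)^r.
\]
Inserting this bound and the second estimate of \eqref{eq:trunc} into \eqref{eq:unfold} proves \eqref{eq:level}.
\end{proof}

\begin{corollary}\label{cor:uniform}
The following statements hold.
\begin{enumerate}
\item For $2<q<\infty$, there is a constant $B_q$, independent of $F$, such that $\|\phi_{\xi,\eta}\|_q\le B_q\|\xi\|_2\|\eta\|_2$ for all $\xi,\eta\in L^2(X)$.
\item Given $0<t<1$ and $\beta>0$, for all sufficiently large $\ell$ and all $\xi,\eta\in\cP$ we have
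\[
 \int_{\{\phi_{\xi,\eta}>t\}}\phi_{\xi,\eta}^2\,dg\le1+\beta.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Since $|\phi_{\xi,\eta}|\le\phi_{|\xi|,|\eta|}$, we may assume $\xi,\eta\in\cP$ in both parts.
Write $\phi=\phi_{\xi,\eta}$.
For $0<t<1$, choose $s$ with $c_0s^{1/4}=t^2/2$.
Then \eqref{eq:level} and $\ell\ge2$ give $|\{\phi>t\}|\le c_\theta t^{-2-17\theta}$, with $c_\theta$ independent of $F$.
As $\phi\le1$, taking $17\theta<q-2$ proves (1).

For (2), suppose that $c_0s^{1/4}<t^2$.
The integral in question is at most $(1-c_0s^{1/4}t^{-2})^{-1}$ times the left side of \eqref{eq:level}.
Choose first $s$ small, then $\theta$ small, and finally $\ell$ large.
\end{proof}

\begin{remark}
Part (1) and \eqref{eq:dual} show that $C_p(G)<\infty$ for every $F$ and every $p<2$.
For a fixed field, this is the known Kunze--Stein phenomenon \cite{Vec02}.
We shall need the uniformity in $F$ and the limiting constant one in part (2).
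\end{remark}

\section{The best constant and its extremizers}

In this section, we fix $1<p<2$ and compute $C_p(G)$ for large $\ell$.
We first show that a coefficient of norm at least one comes from almost invariant vectors.

\begin{lemma}\label{lem:concentration}
Suppose that $0<\delta\le1/100$ and that $\ell$ is sufficiently large in terms of $\bG,q,\delta$.
If $\xi,\eta\in\cP$ and $\|\phi_{\xi,\eta}\|_q\ge1$, then there are $g_0\in G$ and a hyperspecial subgroup $U$ such that
\[
 \|\pi(g_0)\xi-\eta\|_2<\delta,\qquad\|\pi(u)\xi-\xi\|_2<4\delta\quad(u\in U).
\]
\end{lemma}
\begin{proof}
Write $\phi=\phi_{\xi,\eta}$ and put
\[
 E=\{g:\|\pi(g)\xi-\eta\|_2<\delta\}=\{\phi>1-\delta^2/2\},\qquad
 \kappa=1-(1-\delta^2/2)^{q-2},\qquad\beta=\kappa/8.
\]
Fix $2<q_1<q$.
By Corollary~\ref{cor:uniform}(1),
\[
 \int_{\{\phi\le t\}}\phi^q\,dg\le t^{q-q_1}B_{q_1}^{q_1}\le\beta
\]
for some $t\in(0,1)$ independent of $F,\xi,\eta$.
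Pointwise, we have $\phi^q\le(1-\kappa)\phi^2+\kappa1_E$.
Integrating over $\{\phi>t\}$ and applying Corollary~\ref{cor:uniform}(2), we obtain
\[
 1-\beta\le(1-\kappa)(1+\beta)+\kappa|E|
\]
for large $\ell$.
Thus $|E|\ge3/4$.
Choose $g_0\in E$.

The sets $V_j=\{g:\|\pi(g)\xi-\xi\|_2<2j\delta\}$ are open and symmetric, and $V_iV_j\subset V_{i+j}$.
Since $g_0^{-1}E\subset V_1$, we have $|V_1|\ge3/4$.
On $V_5$, we have $\phi_{\xi,\xi}>1-50\delta^2>0.99$.
Corollary~\ref{cor:uniform}(2) therefore gives $|V_5|<3/2$ for large $\ell$.

If $g\in V_4$, then $gV_1$ and $V_1$ both lie in $V_5$, so they intersect.
Hence $V_4\subset V_1V_1$.
It follows that $U=V_1V_1$ satisfies $UU\subset V_4\subset U$.
Thus $U$ is an open subgroup contained in $V_2$.
It has finite measure, so it is compact.
Since $|U|\ge3/4$, Lemma~\ref{lem:large} shows that $U$ is hyperspecial.
\end{proof}

For $\xi\in L^2(X)$, the average of $\xi$ over $K$ is the constant $\langle\xi,\one\rangle$.
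Put
\[
 \xi^\circ=\xi-\langle\xi,\one\rangle\one,\qquad e(\xi,\eta)=\|\xi^\circ\|_2^2+\|\eta^\circ\|_2^2.
\]

\begin{lemma}\label{lem:local}
There is $e_0>0$, independent of $F$, with the following property.
If $\ell$ is sufficiently large, $\xi,\eta\in\cP$ and $e(\xi,\eta)\le e_0$, then
\[
 \|\phi_{\xi,\eta}\|_q^q\le\|\Xi\|_q^q-\tfrac14e(\xi,\eta).
\]
\end{lemma}
\begin{proof}
Write $\phi=\phi_{\xi,\eta}$, $e=e(\xi,\eta)$, $a=\langle\xi,\one\rangle$ and $b=\langle\eta,\one\rangle$.
Then $0\le ab\le(a^2+b^2)/2=1-e/2$.
We have
\[
 \phi=ab\,\Xi+\psi,\qquad\psi=\phi_{\xi^\circ,\eta}+a\,\phi_{\one,\eta^\circ}.
\]
The function $\psi$ has integral zero over every double coset of $K$.
Corollary~\ref{cor:uniform}(1) gives $\|\psi\|_q\le B_q\sqrt{2e}$.
Since $0\le\phi\le1$,
\begin{equation}\label{eq:onK}
 \int_K\phi^q\,dg\le\int_K\phi\,dg=ab\le1-e/2.
\end{equation}

By Taylor's formula, there is a constant $L_q$ such that
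\[
 |x+y|^q\le x^q+qx^{q-1}y+L_q(x^{q-2}y^2+|y|^q),\qquad x\ge0,\ y\in\mathbb R.
\]
We apply this with $x=ab\,\Xi$ and $y=\psi$, and integrate over $G\setminus K$.
The linear term vanishes because $\Xi$ is bi-invariant under $K$.
H\"older's inequality then yields
\begin{equation}\label{eq:offK}
 \int_{G\setminus K}\phi^q\,dg
 \le\varepsilon_q+L_q\Bigl(2B_q^2\varepsilon_q^{1-2/q}e+B_q^q(2e)^{q/2}\Bigr).
\end{equation}
Here $q>2$, and $\varepsilon_q\to0$ as $\ell\to\infty$ by Lemma~\ref{lem:Xi}.
The last term in \eqref{eq:offK} is therefore at most $e/4$ when $e_0$ is small and $\ell$ is large.
Adding \eqref{eq:onK} and \eqref{eq:offK} proves the lemma.
\end{proof}

\begin{theorem}[Sharp Kunze--Stein inequality]\label{thm:sharp}
Suppose that $1<p<2$.
There is $\ell_0=\ell_0(\bG,p)$ such that, for every non-archimedean local field $F$ with $\ell\ge\ell_0$,
\[
 C_p(\bG(F))=\|\Xi\|_{p'}.
\]
In this case, a nonzero function $0\le f\in L^p(G)$ satisfies $\|\lambda(f)\|=C_p(G)\|f\|_p$ if and only if
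\[
 f(g)=a\,\Xi_U(g_0^{-1}g)^{p'-1}
\]
for some $a>0$, $g_0\in G$ and hyperspecial subgroup $U$.
\end{theorem}
\begin{proof}
Choose $\delta\le1/100$ with $41\delta^2\le e_0$.
Take $\ell$ so large that Lemmas~\ref{lem:concentration} and \ref{lem:local} apply and $\varepsilon_q^{1/q}\le1/4$.
Suppose that $\xi,\eta\in\cP$ and $\|\phi_{\xi,\eta}\|_q\ge1$.
Let $g_0$ and $U=hKh^{-1}$ be given by Lemma~\ref{lem:concentration}, and put
\[
 \tilde\xi=\pi(h)^{-1}\xi,\qquad\tilde\eta=\pi(h)^{-1}\pi(g_0)^{-1}\eta.
\]
Then $\phi_{\tilde\xi,\tilde\eta}(g)=\phi_{\xi,\eta}(g_0hgh^{-1})$, so the two coefficients have the same norm.
Averaging over $K$ gives $\|\tilde\xi^\circ\|_2\le4\delta$, and hence $\|\tilde\eta^\circ\|_2\le5\delta$.
By Lemma~\ref{lem:local},
\begin{equation}\label{eq:stability}
 \|\phi_{\xi,\eta}\|_q^q\le\|\Xi\|_q^q-\tfrac14e(\tilde\xi,\tilde\eta).
\end{equation}
Coefficients of norm less than one also have norm at most $\|\Xi\|_q$.
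Together with \eqref{eq:dual}, this proves $C_p(G)=\|\Xi\|_q$.

For $0\le f\in L^p(G)$, Herz's principle and density give
\[
 \|\lambda(f)\|=\sup_{\xi,\eta\in\cP}\int_Gf\phi_{\xi,\eta}\,dg.
\]
Testing against $\Xi_U(g_0^{-1}\cdot)$ shows that the functions in the statement are extremizers.

Conversely, let $f\ge0$ be an extremizer with $\|f\|_p=1$.
Choose coefficients $\phi_j$ of vectors in $\cP$ with $\int f\phi_j\,dg\to C_p(G)$.
By the uniform convexity of $L^q$, we have $\phi_j\to C_p(G)f^{p-1}$ in $L^q$.
In particular, $\|\phi_j\|_q\to\|\Xi\|_q>1$.
By \eqref{eq:stability} and Corollary~\ref{cor:uniform}(1), there are $g_j\in G$ and hyperspecial subgroups $U_j$ with
\[
 \|\phi_j-\Xi_{U_j}(g_j^{-1}\cdot)\|_q\longrightarrow0.
\]
The function $\Xi_{U_j}(g_j^{-1}\cdot)$ depends only on the coset $g_jU_j$, and it is within $1/4$ of the indicator of that coset in $L^q$.
Two distinct such cosets meet in a set of measure at most $1/2$.
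The corresponding functions are therefore at distance at least $1/2$.
Thus the sequence $g_jU_j$ is eventually constant, and $f$ has the stated form.
\end{proof}

\section{Adele groups and restricted products}

In this section, we shall pass from the local constants to restricted products.
Recall the integer $m$ from \eqref{eq:m}.
Lemma~\ref{lem:Xi} and Theorem~\ref{thm:sharp} show that, for fixed $1<p<2$ and $\ell\ge\ell_0$,
\begin{equation}\label{eq:logC}
 \log C_p(\bG(F))\asymp\ell^{-m(q/2-1)}.
\end{equation}

\begin{theorem}\label{thm:adele}
Suppose that $\bG$ is a split connected semisimple group of positive rank and that $\bA$ is the adele ring of a global field.
Then
\[
 \cI(\bG(\bA))=\Bigl[1,\ \frac{2m+2}{m+2}\Bigr).
\]
If $\bG$ is simply connected and almost simple, with dual Coxeter number $h^\vee$, this interval is $[1,\,2-1/h^\vee)$.
\end{theorem}
\begin{proof}
Fix $1<p<2$.
At an archimedean place $v$, the group $\bG(F_v)$ is a finite extension of a connected semisimple Lie group with finite center.
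Its constant is finite by Cowling's theorem \cite{Cow78}, applied on each coset of the identity component.
At every other place, the constant is finite by Corollary~\ref{cor:uniform}(1).
Only finitely many residue cardinalities $\ell_v$ are smaller than $\ell_0$.
By Lemma~\ref{lem:product} and \eqref{eq:logC}, we have $C_p(\bG(\bA))<\infty$ if and only if
\[
 \sum_{v\nmid\infty}\ell_v^{-m(q/2-1)}<\infty.
\]
The Euler product of the zeta function of the field converges at a real point exactly when that point exceeds one.
The condition is therefore $q>2+2/m$, that is, $p<(2m+2)/(m+2)$.
Since $\cI(\bG(\bA))$ is an interval, $p=2$ is excluded as well.

In the simply connected almost simple case, $X_*$ is the coroot lattice.
Its smallest nonzero dominant element is the coroot of the highest root, whose pairing with $\rho$ is $h^\vee-1$.
Hence $m=2h^\vee-2$.
\end{proof}

\begin{remark}
The range is $p<2-1/d$ for $SL_d(\bA)$ and $p<2d/(d+1)$ for $PGL_d(\bA)$.
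In particular, the critical exponents of $SL_2(\bA)$ and $PGL_2(\bA)$ are $3/2$ and $4/3$.
\end{remark}

The transfer argument of Nevo \cite{Nev98} now gives a quantitative mean ergodic theorem for arbitrary averaging sets.

\begin{corollary}
Suppose that $\sigma$ is a unitary representation of $\bG(\bA)$ and that $\sigma^{\otimes k}$ is weakly contained in the regular representation.
For $2+2/m<q<\infty$ and every measurable set $E$ of finite positive measure,
\[
 \Bigl\|\frac1{|E|}\int_E\sigma(g)\,dg\Bigr\|\le C_{q'}(\bG(\bA))^{1/k}\,|E|^{-1/(kq)}.
\]
\end{corollary}
\begin{proof}
Let $\phi$ be a coefficient of $\sigma$ associated with unit vectors.
Then $\phi^k$ is such a coefficient of $\sigma^{\otimes k}$.
Hence $|\int f\phi^k|\le\|\lambda(f)\|\le C_{q'}(\bG(\bA))\|f\|_{q'}$ for compactly supported continuous $f$.
This gives $\|\phi\|_{kq}^k\le C_{q'}(\bG(\bA))$, and the result follows from H\"older's inequality.
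\end{proof}

\begin{theorem}\label{thm:intervals}
Every subinterval of $[1,2]$ containing $1$ is equal to $\cI(H)$ for some second countable, totally disconnected, unimodular locally compact group $H$.
\end{theorem}
\begin{proof}
The intervals $\{1\}$ and $[1,2]$ are given by $\mathbb Z$ and the trivial group.
Let $1<p_0\le2$ and put $a=p_0'/2-1\ge0$.
Choose primes $\ell_j\ge2^j$ and positive integers $N_j$.
Let $H$ be the restricted product of the groups $PGL_2(\mathbb Q_{\ell_j})$, the $j$-th one repeated $N_j$ times, with respect to the subgroups $PGL_2(\mathbb Z_{\ell_j})$.
Here $m=1$.
By Lemma~\ref{lem:product}, Corollary~\ref{cor:uniform}(1) and \eqref{eq:logC}, an exponent $1<p<2$ belongs to $\cI(H)$ if and only if
\[
 \sum_jN_j\ell_j^{\,1-q/2}<\infty.
\]
For $N_j=\lceil\ell_j^a\rceil$, the series converges exactly when $q>p_0'$.
Moreover, $2\notin\cI(H)$, because $H$ is unimodular and noncompact \cite{Sae90}.
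Thus $\cI(H)=[1,p_0)$.
If $p_0<2$, then $a>0$, and for $N_j=\lceil j^{-2}\ell_j^a\rceil$ the series converges exactly when $q\ge p_0'$.
In this case, $\cI(H)=[1,p_0]$.
\end{proof}

\begin{remark}
The groups with intermediate exponents obtained here are not compactly generated.
We do not know whether a compactly generated example exists.
The proof of Theorem~\ref{thm:sharp} also leaves open whether $\|\Xi\|_{p'}$ is the best constant for small residue fields or for archimedean fields.
Neither question affects Theorems~\ref{thm:adele} and \ref{thm:intervals}.
\end{remark}

\end{document}
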